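\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\Id}{{\rm I}_d}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Linearization of Monge--Amp\`ere Equations\\ by a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several statistical uses of optimal transport rest on differentiating the transport map along a curve of target measures. Gonz\'alez-Sanz and Sheng proved that a $\CC^1$ curve of regular targets with moving convex supports gives a $\CC^1$ curve of maps in $\CC^{1,\alpha}$, and that the derivative is determined by the linearized Monge--Amp\`ere equation. We give a shorter proof of this theorem. We add the value of the potential at one point to the boundary condition. One maximum principle then shows that the resulting functional is injective and has an invertible derivative, and the implicit function theorem concludes. No compatibility condition, time-dependent function space, change of variables or transport formula is needed.
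\end{abstract}

\section{Introduction}

Limit theorems for estimators of transport maps, and the smoothness of transport-based quantiles in their covariates, depend on how an optimal map responds to a perturbation of its target \cite{GS,MBNW}. Let $Q$ be a probability measure with density $q$ on a convex domain $\Omega$. For $t$ in an open interval $I$, let $P_t$ be a probability measure with density $p_t$ on a convex domain $\Omega_t$. The optimal map from $Q$ to $P_t$ is the gradient of a convex function $\phi_t$, the Brenier potential, which solves
\begin{equation}\label{eq:MA}
\det(D^2\phi_t)=\frac{q}{p_t(\nabla\phi_t)}\quad\text{in }\Omega,
\qquad \nabla\phi_t(\Omega)=\Omega_t .
\end{equation}
The question is whether $t\mapsto\nabla\phi_t$ is as regular as the data.

Regularity in space, for each fixed $t$, is known from \cite{Caf92,Caf96,CLW,Del,Urb}. Differentiability in $t$ was obtained by Loeper \cite{Loe} for smooth data with fixed supports. Gonz\'alez-Sanz and Sheng \cite{GS} proved it for H\"older data and moving supports, and theirs is the theorem that we reprove.

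The obstacle is that the linearization of \eqref{eq:MA} annihilates constants and is not surjective. In \cite{GS}, its range is computed by a change of variables and the divergence theorem. It is then inverted between two subspaces that depend on $t$, and the nonlinear functional is re-centered so as to take values in the range. Finally, the correction is removed, from the equation by a mass balance and from its derivative by a Reynolds transport formula.

Later work also passes through the compatibility condition that describes this range. Caja-Lopez, Delgadino and Kitagawa \cite{CDK} adapt the argument of \cite{GS} to two varying densities on fixed supports, and put the linearized equation in divergence form. Peyr\'e, Poon and Tron \cite{PPT} differentiate with respect to the cost. They meet the compatibility condition with an auxiliary scalar, and use integration by parts and invariance of domain.

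\subsubsection*{Results and Methodology}

We prove the theorem of \cite{GS} (Theorem~\ref{thm:main} below) without computing the range. Fix $x_0\in\Omega$, normalize $\phi_t(x_0)=0$, and let $h_t$ be a convex defining function of $\Omega_t$. We consider
\begin{equation}\label{eq:F}
F(t,u)=\begin{pmatrix}
\log\det(D^2u)+\log p_t(\nabla u)-\log q\\[3pt]
h_t(\nabla u)|_{\partial\Omega}+u(x_0)
\end{pmatrix},
\end{equation}
which is the functional of \cite{GS} with the extra term $u(x_0)$. This term vanishes at $\phi_t$, so there is no correction to remove afterwards.

The proof turns on one maximum principle, Lemma~\ref{lem:max}. Applied to an element of the kernel, it shows that $D_uF$ is injective, and hence invertible between the full H\"older spaces. Applied to the difference of two zeros, it shows that $F(t,\cdot)$ has only one zero; here we use that $\log\det$ is concave and $h_t$ is convex. The curve produced by the implicit function theorem is therefore $\phi_t$. The argument never integrates over $\Omega$ or $\Omega_t$, and never has to identify the image of a perturbed gradient map. As in \cite{GS}, the inputs are spatial regularity at a fixed time and linear Schauder theory.

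The tools themselves are not new. Restoring invertibility with a free constant, by Hopf's lemma and the Fredholm alternative, is the device of Brendle and Warren \cite[Section~3]{BW} in their existence proof for minimal Lagrangian graphs; $u(x_0)$ plays the part of that constant. Uniqueness for second boundary value problems by the maximum principle is classical \cite{Del,BW}. The functional and the obliqueness computation come from \cite{Urb,GS}, and the composition estimate below is a special case of the results of \cite{LO}. Our contribution is to combine these so that one lemma replaces all the integral identities of the earlier proofs.

\subsubsection*{Organization}

Section~\ref{sec:notation} fixes the notation, Section~\ref{sec:main} states the theorem, and Section~\ref{sec:proof} proves it. Appendix~\ref{app} is optional: it derives from textbook results the known form of the Schauder theorem that we quote. For the statistical applications we refer to \cite[Section~4]{GS}.

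\section{Notation}\label{sec:notation}

A \emph{domain} is a nonempty, bounded, connected, open subset of $\R^d$. We write $\mathbb{B}$ for the open unit ball and $\nu$ for the outer unit normal of $\Omega$. The H\"older spaces $\CC^{k,\alpha}(\Ob)$ carry their usual norms, for which multiplication is continuous, and $[\,\cdot\,]_\alpha$ is the H\"older seminorm. The space $\CC^{1,\alpha}(\partial\Omega)$ consists of the restrictions of functions in $\CC^{1,\alpha}(\Ob)$, with the quotient norm. We set
\[
\CX=\CC^{2,\alpha}(\Ob),\qquad
\CY=\CC^{0,\alpha}(\Ob)\times\CC^{1,\alpha}(\partial\Omega).
\]
Derivatives of maps between Banach spaces are Fr\'echet derivatives. Expressions such as $\nabla h_t(\nabla u)$ and $\partial_th_t(\nabla u)$ stand for $(\nabla h_t)\circ\nabla u$ and $(\partial_th_t)\circ\nabla u$.

\section{Main Result}\label{sec:main}

The assumptions on the targets are those of \cite[Definition~3.1]{GS}.

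\begin{definition}\label{def:curve}
Let $\Omega'$ be a domain and $0<\gamma\le1$. A curve of probability measures $P_t=p_t{\bf 1}_{\Omega_t}$, $t\in I$, is \emph{$\CC^1$ in $\CC^{1,\gamma}(\overline{\Omega'})$} if:
\begin{enumerate}[label=(\arabic*)]
\item $\Omega_t=\{h_t<0\}$, where the $h_t$ are convex and form a $\CC^1$ curve in $\CC^{2,\gamma}(\overline{\Omega'})$, and for some $\kappa>0$ and all $t$,
\[
\|\nabla h_t\|=1\text{ on }\partial\Omega_t,\qquad
\Omega_t+\kappa^{-1}\mathbb{B}\subset\Omega',\qquad
\kappa^{-1}\Id\le D^2h_t\le\kappa\Id\text{ in }\Omega';
\]
\item the functions $\log p_t$ form a $\CC^1$ curve in $\CC^{1,\gamma}(\overline{\Omega'})$.
\end{enumerate}
\end{definition}

In particular, $\Omega_t$ is a convex $\CC^2$ domain with boundary $\{h_t=0\}$.

\begin{theorem}\label{thm:main}
Let $0<\alpha<\gamma\le1$. Let $\Omega$ be a convex $\CC^{1,1}$ domain, let $\log q\in\CC^{0,\alpha}(\Ob)$, and let $\{P_t\}_{t\in I}$ be $\CC^1$ in $\CC^{1,\gamma}(\overline{\Omega'})$. Normalize the Brenier potentials by $\phi_t(x_0)=0$. Then $t\mapsto\phi_t$ is a $\CC^1$ curve in $\CC^{2,\alpha}(\Ob)$, and so $t\mapsto\nabla\phi_t$ is a $\CC^1$ curve in $\CC^{1,\alpha}(\Ob)$. Up to an additive constant, $\partial_t\phi_t$ is the only solution $\xi\in\CC^2(\Omega)\cap\CC^1(\Ob)$ of
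\begin{equation}\label{eq:lin}
\begin{aligned}
\tr([D^2\phi_t]^{-1}D^2\xi)+\frac{\inner{\nabla p_t(\nabla\phi_t)}{\nabla\xi}}{p_t(\nabla\phi_t)}
&=-\frac{\partial_tp_t(\nabla\phi_t)}{p_t(\nabla\phi_t)}&&\text{in }\Omega,\\
\inner{\nabla h_t(\nabla\phi_t)}{\nabla\xi}&=-\partial_th_t(\nabla\phi_t)&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item In \cite[Theorem~3.2]{GS}, $\Omega$ is $\CC^2$ and uniformly convex, which is a special case. Our proof also makes no use of the bounds on $D^2h_t$. The authors of \cite{GS} anticipated that uniform convexity could be dropped by means of \cite{CLW}.
\item Another linear normalization, such as $\int_\Omega\phi_t=0$, only adds a $\CC^1$ function of $t$ to $\phi_t$.
\end{enumerate}
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We quote two results. Neither involves a parameter, and we need no control of their constants. In both, $0<\alpha<1$ and $\Omega$ is a convex $\CC^{1,1}$ domain.

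\begin{theorem}[Spatial Regularity \cite{Caf92,CLW}]\label{thm:reg}
Let $\Omega^*$ be a convex $\CC^{1,1}$ domain. Let $q$ and $p$ be probability densities on $\Omega$ and $\Omega^*$ with $\log q\in\CC^{0,\alpha}(\Ob)$ and $\log p\in\CC^{0,\alpha}(\overline{\Omega^*})$. Then the Brenier potential $\phi$ belongs to $\CC^{2,\alpha}(\Ob)$ and satisfies $\det(D^2\phi)=q/p(\nabla\phi)$ and $\nabla\phi(\Omega)=\Omega^*$.
\end{theorem}

This is \cite[Theorem~1.1]{CLW} for the right-hand side $f=q/p(\nabla\phi)$, which is H\"older continuous by \cite{Caf92}. A first application shows that $\nabla\phi$ is Lipschitz, so $f\in\CC^{0,\alpha}(\Ob)$, and a second gives the exponent $\alpha$.

\begin{theorem}[Schauder Theory \cite{GT,Lie,Saf}]\label{thm:schauder}
Let $A\in\CC^{0,\alpha}(\Ob)$ be a field of symmetric matrices, positive definite on $\Ob$. Let $b\in\CC^{0,\alpha}(\Ob)$ and $\beta\in\CC^{1,\alpha}(\Ob)$ be vector fields, with $\inner{\beta}{\nu}>0$ on $\partial\Omega$. Then
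\[
M\xi=\big(\tr(AD^2\xi)+\inner{b}{\nabla\xi},\ (\inner{\beta}{\nabla\xi}+\xi)|_{\partial\Omega}\big)
\]
defines an isomorphism from $\CX$ onto $\CY$.
\end{theorem}

For $\CC^{2,\alpha}$ boundaries this is \cite[Theorem~6.31]{GT}, the reference used in \cite{GS}. A boundary that is only $\CC^2$ or $\CC^{1,1}$ requires the extension to $\CC^{1,\alpha}$ boundaries due to Lieberman and Safonov; see also Appendix~\ref{app}.

Theorem~\ref{thm:main} is local in time, so we fix $\tau\in I$ and work near $\tau$. The set $V=\Omega_\tau+(2\kappa)^{-1}\mathbb{B}$ is convex, and $\overline V\subset\Omega'$. For $t$ near $\tau$, the function $h_t$ is positive on $\partial V$ and negative somewhere in $V$, so the convex set $\overline{\Omega_t}$ lies in $V$. We shrink $I$ so that this holds for all $t\in I$.

Write $\ell_t=\log p_t$. We regard \eqref{eq:F} as a map $F:\CU\to\CY$ on the open set
\[
\CU=\big\{(t,u)\in I\times\CX:\ D^2u>0\text{ on }\Ob,\quad \nabla u(\Ob)\subset V,\quad
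\inner{\nabla h_t(\nabla u)}{\nu}>0\text{ on }\partial\Omega\big\}.
\]

\begin{lemma}\label{lem:zero}
For every $t\in I$, we have $(t,\phi_t)\in\CU$ and $F(t,\phi_t)=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:reg}, $\phi_t\in\CX$ and \eqref{eq:MA} holds. The Hessian is nonnegative and has positive determinant on $\Ob$, so it is positive definite there. Thus $\nabla\phi_t$ is injective on $\Ob$. Since it maps $\Omega$ onto $\Omega_t$, it maps $\partial\Omega$ into $\partial\Omega_t$. Therefore $H=h_t(\nabla\phi_t)$ is negative in $\Omega$ and zero on $\partial\Omega$.

At a boundary point, put $\beta=\nabla h_t(\nabla\phi_t)$, a unit vector. Then $D^2\phi_t\,\beta=\nabla H=\lambda\nu$ for some $\lambda\ge0$. Hence $\lambda\inner{\beta}{\nu}=\inner{D^2\phi_t\,\beta}{\beta}>0$, and so $\inner{\beta}{\nu}>0$. This shows that $(t,\phi_t)\in\CU$. Finally, $F(t,\phi_t)=0$ by \eqref{eq:MA}, $H|_{\partial\Omega}=0$ and $\phi_t(x_0)=0$.
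\end{proof}

\subsection{Fr\'echet Derivative of the Functional}

\begin{lemma}\label{lem:C1}
The map $F:\CU\to\CY$ is $\CC^1$, with $\partial_tF(t,u)=(\partial_t\ell_t(\nabla u),\partial_th_t(\nabla u)|_{\partial\Omega})$ and
\[
D_uF(t,u)\xi=\begin{pmatrix}
\tr([D^2u]^{-1}D^2\xi)+\inner{\nabla\ell_t(\nabla u)}{\nabla\xi}\\[3pt]
\inner{\nabla h_t(\nabla u)}{\nabla\xi}|_{\partial\Omega}+\xi(x_0)
\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
The term $\log\det(D^2u)$ is analytic in $u$. Indeed, for small $\xi$, its increment is the power series $\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\tr\big(([D^2u]^{-1}D^2\xi)^j\big)$, which converges in $\CC^{0,\alpha}(\Ob)$.

For the other nonlinear terms, we claim that for $k=0,1$ the function $g(\nabla u)\in\CC^{k,\alpha}(\Ob)$ depends continuously on the pair $(g,u)\in\CC^{k,\gamma}(\overline V)\times\CX$, as long as $\nabla u(\Ob)\subset V$. Let $k=0$ and $(g_n,u_n)\to(g,u)$. The maps $\nabla u_n$ are uniformly Lipschitz, so $e_n=g_n(\nabla u_n)-g(\nabla u)$ is bounded in $\CC^{0,\gamma}(\Ob)$, and it tends to zero uniformly. Since $\alpha<\gamma$,
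\[
[e_n]_\alpha\le(2\|e_n\|_\infty)^{1-\alpha/\gamma}\,[e_n]_\gamma^{\alpha/\gamma}\to0 .
\]
The case $k=1$ follows because $\nabla[g(\nabla u)]=D^2u\,\nabla g(\nabla u)$.

Now take $(f_t,k)=(\ell_t,0)$ or $(h_t,1)$, so that $f_t$ is a $\CC^1$ curve in $\CC^{k+1,\gamma}(\overline V)$. For small $(s,\xi)$,
\[
f_{t+s}(\nabla u+\nabla\xi)-f_t(\nabla u)
=s\int_0^1\partial_tf_{t+\theta s}(\nabla u)\,d\theta
+\Big\langle\int_0^1\nabla f_{t+s}(\nabla u+\theta\nabla\xi)\,d\theta,\ \nabla\xi\Big\rangle .
\]
By the claim, both integrals are continuous functions of $(t,u,s,\xi)$ with values in $\CC^{k,\alpha}(\Ob)$. Hence $(t,u)\mapsto f_t(\nabla u)\in\CC^{k,\alpha}(\Ob)$ is $\CC^1$, and its partial derivatives are given by the values of these integrals at $(s,\xi)=(0,0)$.
\end{proof}

\subsection{Linearized Monge--Amp\`ere Equation}

\begin{lemma}[Maximum Principle]\label{lem:max}
Let $(t,v)\in\CU$ and let $b:\Omega\to\R^d$ be bounded. Suppose that $w\in\CC^2(\Omega)\cap\CC^1(\Ob)$ satisfies $w(x_0)\ge0$ and
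\[
\tr([D^2v]^{-1}D^2w)+\inner{b}{\nabla w}\ge0\ \text{ in }\Omega,\qquad
\inner{\nabla h_t(\nabla v)}{\nabla w}+w(x_0)\le0\ \text{ on }\partial\Omega .
\]
Then $w=0$.
\end{lemma}

\begin{proof}
Suppose that $w$ is not constant. By the strong maximum principle \cite[Theorem~3.5]{GT}, its maximum is attained only on $\partial\Omega$. A $\CC^{1,1}$ domain satisfies the interior ball condition, so Hopf's lemma \cite[Lemma~3.4]{GT} gives $\nabla w=\lambda\nu$ with $\lambda>0$ at a maximum point. There $\inner{\nabla h_t(\nabla v)}{\nabla w}>0$ by the definition of $\CU$, which contradicts the boundary inequality. So $w$ is constant, and the boundary inequality reads $w(x_0)\le0$. Hence $w=0$.
\end{proof}

\begin{corollary}\label{cor:both}
Let $(t,u)\in\CU$.
\begin{enumerate}[label=(\arabic*)]
\item The operator $D_uF(t,u):\CX\to\CY$ is an isomorphism.
\item If $(t,v)\in\CU$ and $F(t,v)=F(t,u)$, then $v=u$.
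\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $D_uF(t,u)\xi=0$, then Lemma~\ref{lem:max} applies to $\xi$ or to $-\xi$, so $\xi=0$. Let $M$ be the isomorphism of Theorem~\ref{thm:schauder} with $A=[D^2u]^{-1}$, $b=\nabla\ell_t(\nabla u)$ and $\beta=\nabla h_t(\nabla u)$. The difference $D_uF(t,u)-M$ is the map $\xi\mapsto(0,\xi(x_0)-\xi|_{\partial\Omega})$, which is compact from $\CX$ to $\CY$. By the Fredholm alternative \cite[Theorem~5.3]{GT}, the injective operator $D_uF(t,u)$ is an isomorphism.

(2) Exchanging $u$ and $v$ if necessary, we may assume that $w=u-v$ satisfies $w(x_0)\ge0$. Put $b=\int_0^1\nabla\ell_t(\nabla v+\theta\nabla w)\,d\theta$. Since $\log\det$ is concave and $h_t$ is convex,
\begin{align*}
0&=\log\det(D^2u)-\log\det(D^2v)+\inner{b}{\nabla w}
\le\tr([D^2v]^{-1}D^2w)+\inner{b}{\nabla w}&&\text{in }\Omega,\\
0&=h_t(\nabla u)-h_t(\nabla v)+w(x_0)
\ge\inner{\nabla h_t(\nabla v)}{\nabla w}+w(x_0)&&\text{on }\partial\Omega .
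\end{align*}
Lemma~\ref{lem:max} gives $w=0$.
\end{proof}

\subsection{The Implicit Function Theorem}

By Lemmas~\ref{lem:zero} and~\ref{lem:C1} and Corollary~\ref{cor:both}(1), the implicit function theorem \cite[Theorem~15.1 and Corollary~15.1]{Dei} applies to $F$ at $(\tau,\phi_\tau)$. It gives a $\CC^1$ curve $t\mapsto u_t\in\CX$, defined near $\tau$, with $(t,u_t)\in\CU$ and $F(t,u_t)=0$. By Lemma~\ref{lem:zero} and Corollary~\ref{cor:both}(2), $u_t=\phi_t$. Since $\tau$ was arbitrary, $t\mapsto\phi_t$ is a $\CC^1$ curve in $\CX$.

Differentiating $F(t,\phi_t)=0$ and $\phi_t(x_0)=0$ gives
\[
D_uF(t,\phi_t)\,\partial_t\phi_t=-\partial_tF(t,\phi_t),\qquad \partial_t\phi_t(x_0)=0 .
\]
By Lemma~\ref{lem:C1}, $\partial_t\phi_t$ therefore solves \eqref{eq:lin}. If $\xi$ is another solution, then Lemma~\ref{lem:max} applied to $w=\xi-\xi(x_0)-\partial_t\phi_t$ shows that $\xi=\partial_t\phi_t+\xi(x_0)$. This proves Theorem~\ref{thm:main}.\qed

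\appendix
\section{Schauder Theory on Convex Domains}\label{app}

For readers who prefer to rely on \cite{GT} alone, we prove Theorem~\ref{thm:schauder}. The first step is the classical reduction of the Neumann problem in a ball to a Dirichlet problem, which works in any convex domain. The second is the usual freezing of coefficients.

Every operator $M$ as in the theorem is injective. Indeed, if $M\xi=0$, then by the weak maximum principle a positive maximum of $\pm\xi$ would be attained on $\partial\Omega$, and there $\pm(\inner{\beta}{\nabla\xi}+\xi)>0$.

\medskip
\noindent\textit{Model case: $A$ is constant, $b=0$, and $\beta(x)=x-a$ with $a\in\Omega$.}
We solve $M\xi=(f,g)$. An affine change of variables reduces to $A=\Id$ and $a=0$. Subtracting the Newtonian potential of a compactly supported $\CC^{0,\alpha}$ extension of $f$ reduces to $f=0$. By \cite[Theorem~8.34]{GT}, $g$ has a harmonic extension $w\in\CC^{1,\alpha}(\Ob)$. The function
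\[
\xi(x)=\int_0^1w(\theta x)\,d\theta
\]
is harmonic and satisfies $\inner{x}{\nabla\xi}+\xi=w$ on $\Ob$. It remains to check that $\xi\in\CX$.

With $\delta={\rm dist}(\cdot,\partial\Omega)$, interior estimates for harmonic functions give $|D^2w|\le C\delta^{\alpha-1}$ and $|D^3w|\le C\delta^{\alpha-2}$. On the convex set $\theta\Omega$ we have $\delta\ge(1-\theta)\delta(0)$. Hence, for $x,y\in\Omega$,
\[
|D^2\xi(x)-D^2\xi(y)|\le C\int_0^1\min\big\{(1-\theta)^{\alpha-1},\ |x-y|(1-\theta)^{\alpha-2}\big\}\,d\theta\le C|x-y|^\alpha .
\]
So $M$ is bijective, and it is an isomorphism by the open mapping theorem.

\medskip
\noindent\textit{General case.}
For $z\in\Ob$, let $M_z$ be a model operator with matrix $A(z)$. If $z\in\partial\Omega$, take $a=z-\varepsilon\beta(z)$, which lies in $\Omega$ for small $\varepsilon>0$. Then both $A-A(z)$ and $x-a-\varepsilon\beta(x)$ vanish at $z$. If $z\in\Omega$, take any $a\in\Omega$, and take $r<\delta(z)$ below. For $\xi$ supported in $z+r\mathbb{B}$, with $r\le1$, the product rule for H\"older seminorms gives
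\[
\|\xi\|_\CX\le C_z\|M_z\xi\|_\CY
\le C_z'\big(\|M\xi\|_\CY+r^\alpha\|\xi\|_\CX+\|\xi\|_{\CC^2(\Ob)}\big),
\]
with $C_z'$ independent of $r$. For small $r$ the middle term is absorbed. A finite partition of unity then yields $\|\xi\|_\CX\le C(\|M\xi\|_\CY+\|\xi\|_{\CC^2(\Ob)})$ for all $\xi\in\CX$. Since $M$ is injective and $\CX$ embeds compactly in $\CC^2(\Ob)$, it follows that $m(M):=\inf_{\|\xi\|_\CX=1}\|M\xi\|_\CY>0$.

Every operator on the segment from $M$ to a model operator satisfies the hypotheses of the theorem. So $m$ is positive and continuous on this segment, and hence bounded away from zero. The method of continuity \cite[Theorem~5.2]{GT} shows that $M$ is onto.\qed

\end{document}
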